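# Power-law acceleration of charged particles by oblique gravitational waves

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how fast a periodic plane gravitational wave can accelerate a charged test particle in a uniform magnetic field. A sinusoidal wave travelling at the speed of light, at any non-zero angle to the field, has orbits of unbounded energy for every frequency and every non-zero amplitude. No resonance condition is needed. The energy grows at most as $t^{3/4}$ or $t^{3/5}$, according to the polarization. We obtain the best constant in these bounds and show that it is attained on a set of orbits of full Hausdorff dimension. If the phase velocity exceeds the speed of light, every orbit has bounded energy. The derivations use no expansion in the amplitude.

## 1 Introduction

On its way from source to detector, a gravitational wave crosses magnetized plasma and exchanges energy with the gyrating particles (Varvoglis and Papadopoulos 1992). The coupling is weak, so what matters is whether the exchange can accumulate, and at what rate.

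Kleidis et al (1993, 1995) studied this question for a test particle in a uniform magnetic field. In a further paper (Kleidis et al 1996, hereafter KVP) they identified the interaction with a parallel wave as a *parametric resonance*. They found exponential growth of the energy in proper time, inside zones whose total width is proportional to the amplitude $\alpha$. They also argued that this growth persists for quasiparallel propagation and in a dispersive medium. The parallel problem was developed further by van Holten (1999), Servin et al (2001), Balakin et al (2003) and Voyatzis et al (2006).

For oblique propagation, the evidence of acceleration comes from the resonance overlap criterion, quasilinear theory and numerical integration (Kleidis et al 1993, Anastasiadis et al 1997). Vlahos et al (2004) fitted the mean energy to $t^d$, with $d\simeq0.5$ and with $d\simeq0.6$ for a strong wave. Voyatzis et al (2006) found bounded oscillations at low energies. To our knowledge, neither the existence of an unbounded oblique orbit nor the greatest possible growth rate has been established.

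The present paper settles both questions. Let $\gamma$ be the Lorentz factor, $\vartheta\in[0,\pi/2]$ the angle between wave and field, and $n$ the refractive index. Let $\alpha_+$ and $\alpha_\times$ be the two amplitudes of a sinusoidal wave, with one axis of the $+$ polarization in the plane of the wave vector and the field. The fastest growth is as follows.

| Wave | In coordinate time $t$ | In proper time $\lambda$ |
|---|---|---|
| $n=1$, $\vartheta=0$, at resonance only (known) | $\gamma\asymp t$ | exponential |
| $n=1$, $\vartheta>0$, $\alpha_\times\cos\vartheta\ne0$ | $\gamma\asymp t^{3/4}$ | $\lambda^3$ |
| $n=1$, $\vartheta>0$, any other non-zero wave | $\gamma\asymp t^{3/5}$ | $\lambda^{3/2}$ |
| $n<1$, any $\vartheta$ | bounded | bounded |

Here $\asymp$ means that the ratio of the two sides stays between positive constants. The second and third rows are derived in Sections 3 and 4, and the last in Section 5.

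Several of our tools are borrowed. The use of the wave phase as time, and the description of the motion by one kick per oscillation, are familiar for electrons in laser fields (Zhang and Krasheninnikov 2018, Zhang et al 2018). The second of these papers also finds that a superluminal phase velocity reduces the heating. De Simoi (2009) constructed escaping sets of full dimension for a model map of Fermi acceleration, and our Cantor set follows his idea. The new step is to derive such a map from the exact equations of motion, with errors small enough to control infinitely many gyrations.

## 2 Equations of motion and parametric resonance

We set the speed of light equal to one and consider the metric

$$ds^2=dt^2-dX^2-g_{ab}(\psi)\,dY^adY^b,\qquad \psi=\omega(t-nX),\qquad 0<n\le1. \tag{1}$$

The $2\times2$ matrix $g$ is smooth, $2\pi$-periodic and positive definite, and $G=g^{-1}$. The *sinusoidal wave* is

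$$g=\begin{pmatrix}1+h_+&h_\times\\ h_\times&1-h_+\end{pmatrix},\qquad h_+=\alpha_+\cos\psi,\qquad h_\times=\alpha_\times\cos(\psi+\psi_\times), \tag{2}$$

with $h_+^2+h_\times^2<1$. The wave of KVP and of Vlahos et al (2004) has $\alpha_\times=0$.

As in those papers, the electromagnetic tensor is prescribed. It has the constant components of $\mathbf B=B_0(\cos\vartheta\,\hat e_X+\sin\vartheta\,\hat e_1)$. This is the field frozen into a perfect conductor at rest in the coordinates (1). By reflecting $Y^1$ and $Y^2$ we may take $0\le\vartheta\le\pi/2$ and a positive Larmor frequency $\Omega$. We write $\nu=\omega/\Omega$.

Put $\gamma=dt/d\lambda$, $U=dX/d\lambda$, $v=dY/d\lambda$ and $u=gv$. Then $\gamma^2=1+U^2+u\cdot Gu$, and the equations of motion are

$$\begin{aligned}\frac{d\gamma}{d\lambda}&=\frac\omega2\,u\cdot\frac{dG}{d\psi}u,&\qquad \frac{dU}{d\lambda}&=n\frac{d\gamma}{d\lambda}-\Omega v_2\sin\vartheta,\\ \frac{du_1}{d\lambda}&=\Omega v_2\cos\vartheta,& \frac{du_2}{d\lambda}&=\Omega(U\sin\vartheta-v_1\cos\vartheta).\end{aligned}\tag{3}$$

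Define

$$\kappa=n\gamma-U,\qquad I=u_1\sin\vartheta-\kappa\cos\vartheta,\qquad w=u_1\cos\vartheta+\kappa\sin\vartheta .$$

By Eq. (3), $I$ is a constant of the motion and $dw/d\lambda=\Omega v_2$. The mass shell becomes

$$(1-n^2)\gamma^2+2n\kappa\gamma=1+\kappa^2+u\cdot Gu. \tag{4}$$

At fixed $I$, its positive root defines $\gamma(w,u_2,\psi)$. Differentiation at fixed $\psi$ gives $(\gamma-nU)\,d\gamma=v\cdot du-U\,d\kappa$. Since $d\psi/d\lambda=\omega(\gamma-nU)>0$, we obtain

$$\frac{dw}{d\psi}=\frac1\nu\frac{\partial\gamma}{\partial u_2},\qquad \frac{du_2}{d\psi}=-\frac1\nu\frac{\partial\gamma}{\partial w}. \tag{5}$$

For $n=1$ and $\vartheta=0$, $\kappa$ is constant and Eq. (5) is linear:

$$\frac{du}{d\psi}=\frac1{\nu\kappa}\,QGu,\qquad Q=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \tag{6}$$

The resonances of KVP lie near $\nu\kappa=2/l$, $l=1,2,\dots$ On an unstable orbit $\gamma$ grows exponentially in $\lambda$, and $t=\int\gamma\,d\lambda$ then gives $\gamma\asymp t$.

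The resonances of even order are in fact absent. For the wave (2), $G(\psi+\pi)=QG(\psi)Q^{-1}$. If $M_{1/2}$ is the propagator of Eq. (6) over half a period, the monodromy matrix is therefore $M=-(QM_{1/2})^2$. Hence

$$\operatorname{tr}M=2-(\operatorname{tr}QM_{1/2})^2\le2,$$

whereas an instability zone of even order requires $\operatorname{tr}M>2$. This agrees with the perturbative calculation of Voyatzis et al (2006). The same closure occurs for the Dirac operator with a cosine potential (Djakov and Mityagin 2003).

## 3 Oblique propagation

### 3.1 An exact normal form

Let $n=1$ and $\vartheta>0$, so that $\kappa>0$. We have $u_1=c_0+\Lambda\kappa$, with $c_0=I/\sin\vartheta$ and $\Lambda=\cot\vartheta$. Also,

$$u\cdot Gu=a(u_2+bu_1)^2+\frac{u_1^2}{g_{11}},\qquad a=\frac{g_{11}}{\det g},\qquad b=-\frac{g_{12}}{g_{11}} .$$

Let $a_0$ be the mean of $a$ over $\psi$, and introduce a new phase by $d\sigma=a\,d\psi/a_0$. The metric is $2\pi$-periodic in $\sigma$. A prime denotes $d/d\sigma$ and a bar the mean over $\sigma$. With $\epsilon=a_0\sin\vartheta/\nu$, Eq. (5) says that $(\kappa,u_2)$ is a canonical pair with time $\sigma$ and Hamiltonian $\epsilon\gamma/a$.

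Set

$$\chi=\Lambda^2(b-\bar b)^2+\frac{1+\Lambda^2/g_{11}}a,\qquad \varpi=\sqrt{\bar\chi},$$

and define variables $k>0$ and $p$ by

$$\kappa=\epsilon\varpi k,\qquad u_2+bc_0+\bar b\Lambda\kappa=\epsilon\varpi^2p. \tag{7}$$

Substitution in Eq. (4) gives

$$\frac\gamma a=\epsilon\varpi^3(J+fp+r_0k)+\frac{c_0\Lambda}{ag_{11}},\qquad J=\frac{p^2+k^2+\mu}{2k}, \tag{8}$$

where

$$f=\frac{\Lambda(b-\bar b)}\varpi,\qquad r_0=\frac{\chi-\bar\chi}{2\varpi^2},\qquad \mu=\frac{1+c_0^2/g_{11}}{a\epsilon^2\varpi^4}.$$

The shift $bc_0$ in Eq. (7) depends on $\sigma$ and adds $c_0b'/(\epsilon\varpi^2)$ to $p'$. The Hamiltonian of $(k,p)$ is therefore

$$K=J+fp+rk,\qquad r=r_0-\frac{c_0b'}{\epsilon\varpi^2}. \tag{9}$$

The functions $f$, $r_0$ and $r$ have zero mean, and $\mu>0$. Since $1+\kappa^2+|u|^2\asymp1+k^2+p^2$, Eq. (4) shows that $\gamma\asymp J$.

Finally, we use the time

$$d\tau=d\sigma/k=a\varpi\Omega\sin\vartheta\,d\lambda,$$

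which is comparable to proper time. Denoting $d/d\tau$ by a dot, Hamilton's equations become

$$\dot\sigma=k,\qquad \dot k=p+fk,\qquad \dot p=J-k-rk,\qquad \dot J=\tfrac12\mu'+f(k-J)-rp, \tag{10}$$

with $(J-k)^2+p^2=J^2-\mu$. In particular $|\dot J|\le CJ$, so solutions exist for all $\tau$. The coordinate time obeys

$$\omega_*\dot t=J+fp+r_0k+O(1),\qquad \omega_*=\frac{\omega}{a_0\varpi^2}. \tag{11}$$

We assume that $f$ and $r$ do not both vanish identically, and set

$$s=\tfrac23\quad\text{if }f\not\equiv0,\qquad s=\tfrac13\quad\text{if }f\equiv0,\ r\not\equiv0. \tag{12}$$

Every non-zero sinusoidal wave satisfies this assumption. There are three cases.

- If $\alpha_\times\cos\vartheta\ne0$, then $b=-h_\times/(1+h_+)$ changes sign, so $s=2/3$.
- If $\alpha_\times=0$, then $b=0$ and $\chi=(1-h_+)[1+\Lambda^2/(1+h_+)]$ is not constant, so $s=1/3$.
- If $\vartheta=\pi/2$ and $\alpha_\times\ne0$, then $f\equiv0$, and $r\equiv0$ would mean $1-2c_0\nu\,db/d\psi=\varpi^2a$ for all complex $\psi$. For $\alpha_+=0$, only the right side has poles. For $\alpha_+\ne0$, the right side vanishes at the complex zeros of $1+h_+$, where the left side is $1$ or infinite. Hence $s=1/3$.

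### 3.2 One gyration at high energy

In what follows, $c$ and $C$ are positive constants depending only on $g,\nu,\vartheta,I$. Every $o(\cdot)$ refers to $J\to\infty$ and is uniform in the remaining initial data.

Let $F(\sigma)$ and $R(\sigma)$ be periodic primitives of $f$ and $r$. Then Eq. (10) gives

$$\frac d{d\tau}(k-F)=p,\qquad \frac d{d\tau}(p+R)=J-k. \tag{13}$$

Let $J(0)=J_0\to\infty$. On a bounded interval of $\tau$ we have $J\asymp J_0$, and the functions $(k,p,J)/J_0$ are uniformly Lipschitz. Every subsequential limit satisfies

$$\dot k=p,\qquad \dot p=J-k,\qquad 2kJ=p^2+k^2,\qquad J>0.$$

Differentiating the third relation gives $k\dot J=0$ almost everywhere. The zeros of $k$ are isolated, because $\dot k=0$ and $\ddot k=J>0$ there. The limit of $J/J_0$ is therefore constant. By compactness, for some phase $\tau_*$,

$$(k,p,J)=J_0\big(1-\cos(\tau-\tau_*),\ \sin(\tau-\tau_*),\ 1\big)+o(J_0). \tag{14}$$

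We call an instant with $p=0$ and $k<J$ an *encounter*. At an encounter $k=J-\sqrt{J^2-\mu}=O(1/J)$, so the particle moves almost exactly with the wave. Wherever $k/J$ is small, $\dot p\ge J/2$. Together with Eq. (14), this shows that at high energy there is exactly one encounter per gyration. Successive encounters are $2\pi+o(1)$ apart in $\tau$ and depend smoothly on the initial data.

Place an encounter at $\tau=0$, with $\sigma=\sigma_0$ and $J=J_0$, and put $\ell=J_0^{-1/3}$. Variation of constants in Eq. (13) gives, on bounded intervals,

$$k=\int_0^\tau\sin(\tau-\tau')J(\tau')\,d\tau'+O(1),\qquad p=\int_0^\tau\cos(\tau-\tau')J(\tau')\,d\tau'+O(1). \tag{15}$$

Thus, for $|\tau|\le4$,

$$k=J_0(1-\cos\tau)+o(J_0\tau^2)+O(1),\qquad p=J_0\sin\tau+o(J_0|\tau|)+O(1). \tag{16}$$

Consider first the outer zone $\ell\le|\tau|\le4$. There $k\asymp J_0\tau^2$ and $|p|+|\dot k|\le CJ_0|\tau|$. We write

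$$\dot J=\tfrac12\mu'+\dot Fq_1+\dot Rq_2,\qquad q_1=1-J/k,\qquad q_2=-p/k,$$

and note that

$$|q_1|+|\tau\dot q_1|\le C\tau^{-2},\qquad |q_2|+|\tau\dot q_2|\le C|\tau|^{-1}. \tag{17}$$

The term with $q_1$ is absent when $s=1/3$. An integration by parts therefore bounds the change of $J$ between $\tau$ and $\pm\pi$, on the same side of the encounter, by $C|\tau|^{-3s}$.

In the inner zone $|\tau|\le\ell$, Eqs. (10) and (16) give $|\dot J|\le CJ_0^{s+1/3}$. Combining the two zones,

$$|J(\tau)-J(\pm\pi)|\le C\max(|\tau|,\ell)^{-3s}\qquad(0\le\pm\tau\le4). \tag{18}$$

To compute the kick, put $\tau=\ell x$, with $|x|\le x_0$ and $x_0$ fixed. By Eq. (16),

$$k=J_0^{1/3}\big(\tfrac12x^2+o(1)\big),\qquad p=J_0^{2/3}\big(x+o(1)\big),\qquad \sigma=\sigma_0+\tfrac16x^3+o(1).$$

We insert these expressions in the equation for $\dot J$ and integrate. By Eq. (18), the remainder of $[-\pi,\pi]$ contributes $O(J_0^sx_0^{-3s})$. Letting first $J_0$ and then $x_0$ tend to infinity, we find

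$$J(\pi)-J(-\pi)=J_0^s\,[\Phi(\sigma_0)+o(1)], \tag{19}$$

where

$$\Phi(\sigma)=\begin{cases}-\displaystyle\int_{-\infty}^\infty f(\sigma+x^3/6)\,dx,& s=2/3,\\[3mm] -\displaystyle\int_{-\infty}^\infty r(\sigma+x^3/6)\,x\,dx,& s=1/3.\end{cases}\tag{20}$$

These integrals converge uniformly in $\sigma$, again by parts. Hence $\Phi$ is continuous and periodic, with zero mean. For $l\ne0$, the Airy integral gives its Fourier coefficients in the two cases as

$$\hat\Phi_l=-2\pi\Big(\frac2{|l|}\Big)^{1/3}\mathrm{Ai}(0)\,\hat f_l,\qquad \hat\Phi_l=-2\pi i\,\mathrm{sgn}(l)\Big(\frac2{|l|}\Big)^{2/3}|\mathrm{Ai}'(0)|\,\hat r_l. \tag{21}$$

None of these multipliers vanishes. Consequently $\Phi\not\equiv0$, and

$$A=\frac1{2\pi}\max\Phi>0 .$$

It remains to find the phase of the next encounter, at $\tau=T=2\pi+o(1)$. Put $\hat J=J(\pi)$. We apply Eq. (18) at both encounters, on ranges which overlap. It shows that $\int_0^T|J-\hat J|\,d\tau$ is $O(\hat J^{1/3})$ for $s=2/3$ and $O(\log\hat J)$ for $s=1/3$. In both cases it is $o(\hat J^s)$. Equation (15) then gives

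$$k=\hat J(1-\cos\tau)+o(\hat J^s),\qquad p=\hat J\sin\tau+o(\hat J^s)\qquad(0\le\tau\le T).$$

From $p(T)=0$ we get $T=2\pi+o(\hat J^{s-1})$, and so $\int_0^Tk\,d\tau=2\pi\hat J+o(\hat J^s)$. Moreover, $J(T-\pi)=\hat J+O(1)$.

Let $\sigma_j$ be the phases of successive encounters, not reduced modulo $2\pi$, and define $N_j$ by the first equation below. We have proved that

$$\sigma_{j+1}=\sigma_j+2\pi N_j,\qquad N_j=N_{j-1}+N_{j-1}^s\,[\Phi(\sigma_j)+\varepsilon_j], \tag{22}$$

where $|\varepsilon_j|\le\varepsilon(N_{j-1})$ and $\varepsilon(N)\to0$ as $N\to\infty$. Enlarging $\varepsilon$ if necessary, we take it non-increasing and at least $1/\log N$. Between the encounters $j$ and $j+1$ we have $J=N_j(1+o(1))$.

Over this gyration $\int r_0k\,d\tau=\int r_0\,d\sigma=O(1)$. Also $\int fp\,d\tau=O(N_j^{1/3})$, by Eq. (16) in the inner zones and by $fp=-\dot Fq_2$ and Eq. (17) outside them. By Eq. (11), the gyration lasts

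$$t_{j+1}-t_j=\frac{2\pi N_j}{\omega_*}\,(1+o(1)). \tag{23}$$

### 3.3 Separation of neighbouring orbits

The dimension estimate needs a bound on derivatives. We vary the encounter data by $|\delta\sigma_0|\le J_0^{-s}$ and $|\delta J_0|\le1$, and show that the linearized variations stay bounded for $|\tau|\le4$. We treat $\tau\ge0$; the other side is the same.

Put $\xi_0=\delta\sigma$, $\xi_1=\delta k-f\xi_0$ and $\xi_2=\delta p+r\xi_0$. Initially all three are $O(J_0^{-s})$. Equations (10) and (13) give

$$\dot\xi_0=\xi_1+f\xi_0,\qquad \dot\xi_1=\xi_2-r\xi_0,\qquad \dot\xi_2=\delta J-\xi_1-f\xi_0, \tag{24}$$

$$\delta\dot J=\tfrac12\mu''\xi_0+f(\delta k-\delta J)-r\,\delta p+(\dot fq_1+\dot rq_2)\,\xi_0. \tag{25}$$

Let $D(\tau)=\max_{[0,\tau]}|\delta J|$ and $S(\tau)=\int_0^\tau D$. Gronwall's inequality in Eq. (24) gives $|\xi_i|\le C(J_0^{-s}+S)$. Integrating the first two equations, and then the first once more, improves this to

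$$|\dot\xi_0|\le C(J_0^{-s}+\tau S),\qquad |\xi_0|\le C(J_0^{-s}+\tau^2S). \tag{26}$$

The first three terms of Eq. (25) integrate to at most $C(1+S)$. In the inner zone, the coefficient of $\xi_0$ in the last term is $f'(k-J)-r'p=O(J_0^{s+1/3})$. Its contribution is at most $CJ_0^s(J_0^{-s}+\ell^2S)\le C(1+S)$. In the outer zone we integrate by parts. By Eqs. (17) and (26), the contribution is at most

$$C\Big(J_0^{-s}\ell^{-3s}+S(\tau)+\int_\ell^\tau\frac{S(\tau')}{\tau'}\,d\tau'\Big)\le C\big(1+S(\tau)\big),$$

since $S(\tau')\le\tau'D(\tau')$. Thus $D\le C(1+\int_0^\tau D)$, and Gronwall's inequality bounds all the variations.

Now fix a value of $\sigma$ in the middle of each gyration, at $\tau=\pi$ after the encounter on the reference orbit. Let $M_j^\pm$ be the Jacobian of the map from the data $(\sigma,J)$ at encounter $j$ to $(k,p)$ at the following or preceding such value. Passing from fixed $\tau$ to fixed $\sigma$ subtracts $(\dot k/k,\dot p/k)\xi_0$, and these coefficients are bounded there. The first column of $M_j^\pm$ is therefore $O(N_j^s)$, and the second is $O(1)$.

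The flow preserves $dp\wedge dk-dK\wedge d\sigma$, and $\partial K/\partial J=1+O(J^{-2})$ on the surface of encounters. Hence $|\det M_j^\pm|=1+o(1)$. By the formula for a $2\times2$ inverse, every product occurring in $M_j^+(M_j^-)^{-1}$ pairs an entry of a first column with an entry of a second column. This matrix is thus $O(N_j^s)$. The chain rule gives, as long as the energy stays large,

$$\Big|\frac{\partial\sigma_j}{\partial J_0}\Big|\le\prod_{i=0}^{j}\big(CN_i^s\big). \tag{27}$$

## 4 Acceleration laws

### 4.1 The upper bound

By Eq. (22), one gyration increases $N^{1-s}$ by $(1-s)\Phi(\sigma_j)+o(1)$, and $N^{2-s}$ by $N_j[(2-s)\Phi(\sigma_j)+o(1)]$. It lasts $2\pi+o(1)$ in $\tau$, and its duration in $t$ is given by Eq. (23).

Sum these increments and use $\Phi\le2\pi A$. For every $\eta>0$ there is then a $J_\eta$ such that

$$J(t)^{2-s}\le(1+\eta)\big[J(t')^{2-s}+(2-s)A\omega_*(t-t')\big]$$

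whenever $J\ge J_\eta$ throughout $[t',t]$. The incomplete gyrations at the two ends change $J$ only by a factor $1+o(1)$. If $J(t)>J_\eta$, take for $t'$ the last earlier instant with $J=J_\eta$, or the initial instant if there is none. The same argument applies in $\tau$. Every orbit therefore satisfies

$$\limsup_{t\to\infty}\frac{J^{2-s}}t\le(2-s)A\omega_*,\qquad \limsup_{\tau\to\infty}\frac{J^{1-s}}\tau\le(1-s)A. \tag{28}$$

If $N_j\to\infty$ and $\Phi(\sigma_j)\to2\pi A$, both limits exist and equal these bounds. We now construct such orbits.

### 4.2 Orbits which attain the bound

Fix any $\sigma_0$ and a large number $L_0$, and let $J_0$ range over

$$L_0\le J_0\le L_0+C_1L_0^s. \tag{29}$$

We have $N_0=J_0+O(J_0^s)$. For a suitable constant $C_1$, the phase $\sigma_1$ thus sweeps an interval of length at least $2\pi L_0^s$.

Put $L_j=(L_0^{1-s}+j)^{1/(1-s)}$. If $\Phi(\sigma_i)\ge\pi A$ for $1\le i\le j$, induction in Eq. (22) gives

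$$cL_i\le N_i\le CL_i\qquad(0\le i\le j+1). \tag{30}$$

With this $c$, set $\eta_j=4\varepsilon(cL_{j-1})$. These numbers tend to zero, and they are all below $\pi A$ if $L_0$ is large.

Let $\sigma_*$ be a point where $\Phi$ is maximal. Let the *window* $W_j$ be the closed interval from $\sigma_*$ to the first point on its right where $\Phi=2\pi A-\eta_j$. Since $\Phi$ has a zero in each period, the translates $W_j+2\pi\mathbb Z$ are separated by a distance $d>0$ independent of $j$.

An *interval of level $j$* is a closed interval of values of $J_0$ with two properties. For each $1\le i\le j$, the phase $\sigma_i$ stays in one translate of $W_i$. In addition, $\sigma_j$ covers the whole of its translate.

On such an interval, $N_{j-1}=(\sigma_j-\sigma_{j-1})/2\pi$ varies by less than $2$. Take two points at which $\sigma_j$ lies at opposite ends of its window. Their values of $\Phi(\sigma_j)+\varepsilon_j$ differ by at least $\eta_j/2$. By Eq. (22), their values of $N_j$ differ by at least $\frac12\eta_jN_{j-1}^s-C$.

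By continuity, $\sigma_{j+1}$ therefore covers at least

$$m_{j+1}=\lfloor c'L_j^s/\log L_j\rfloor\ge2$$

translates of $W_{j+1}$, with $c'>0$ independent of $j$. For each of $m_{j+1}$ translates, choose a subinterval mapped exactly onto it. These subintervals have level $j+1$. The sweep of $\sigma_1$ over the segment (29) starts the induction.

Let $\mathcal E$ be the set of points that lie in a chosen interval of every level. It is compact and non-empty. Its orbits have $N_j\to\infty$ and $\Phi(\sigma_j)\to2\pi A$, as required.

Equations (27) and (30) hold throughout each parent interval. By the mean value theorem, distinct chosen intervals of level $j$ are separated by at least

$$\delta_j=d\Big/\prod_{i=0}^j\big(CL_i^s\big).$$

A nested construction with $m_j$ subintervals per parent and decreasing gaps $\delta_j$ satisfies (Falconer 2003, Example 4.6)

$$\dim_H\mathcal E\ge\liminf_{j\to\infty}\frac{\log(m_1\cdots m_{j-1})}{-\log(m_j\delta_j)} .$$

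Here numerator and denominator are both asymptotic to $\frac{s}{1-s}\,j\log j$. Hence $\dim_H\mathcal E=1$.

This holds for every $\sigma_0$. A plane set which meets every vertical line in a set of dimension one has dimension two (Falconer 2003, Corollary 7.12). The flow, which is transverse to the surface of encounters, adds one more dimension. We have reached our main result.

**Result 1.** *Let $n=1$ and $0<\vartheta\le\pi/2$, and let $\nu>0$ and $I$ be arbitrary. Let $g$ be any profile for which $f$ and $r$ do not both vanish, in particular any non-zero sinusoidal wave. Then every orbit obeys Eq. (28). Both bounds are attained, as limits, on a set of full Hausdorff dimension in the phase space $(k,p,\sigma)$. On this set*

$$\gamma\asymp t^{1/(2-s)}\asymp\lambda^{1/(1-s)} .$$

*The set meets every segment (29) with $L_0$ sufficiently large.*

### 4.3 Weak waves

For the wave (2), with $\alpha=|\alpha_+|+|\alpha_\times|$ small, Eqs. (8) and (11) give $J\simeq\nu\gamma\sin^2\vartheta$ at high energy and $\omega_*\simeq\omega\sin^2\vartheta$. To leading order $f=-h_\times\cos\vartheta$, while for $\alpha_\times=0$ we have $r=-\frac12(1+\cos^2\vartheta)h_+$. As $t\to\infty$, the fastest orbits thus obey

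$$\gamma\simeq\frac{\big[(2-s)A\,\omega t\sin^2\vartheta\big]^{1/(2-s)}}{\nu\sin^2\vartheta}, \tag{31}$$

where

$$A\simeq\begin{cases}2^{1/3}\mathrm{Ai}(0)\,|\alpha_\times|\cos\vartheta\approx0.447\,|\alpha_\times|\cos\vartheta,&\alpha_\times\cos\vartheta\ne0,\\[1mm] 2^{-1/3}|\mathrm{Ai}'(0)|\,|\alpha_+|(1+\cos^2\vartheta)\approx0.205\,|\alpha_+|(1+\cos^2\vartheta),&\alpha_\times=0.\end{cases}\tag{32}$$

The relative errors are $O(\alpha)$.

These constants can be checked by integrating the first of Eqs. (3) along an unperturbed orbit of high energy. On it, $\psi=\psi_0+N(\tau-\sin\tau)$ and $u=\gamma\sin\vartheta\,\big(\cos\vartheta\,(1-\cos\tau),\ \sin\tau\big)$. For integer $N$, the kicks in $N$ have amplitudes

$$2\pi\alpha_\times\cos\vartheta\,N\mathcal J_N(N)\qquad\text{and}\qquad \pi\alpha_+(1+\cos^2\vartheta)\,N\mathcal J_N'(N),$$

where $\mathcal J_N$ is the Bessel function. Their forms at large $N$ reproduce Eq. (32).

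The second expression corresponds to a term found by Anastasiadis et al (1997, Eqs. 35–37). Their formula also contains a larger term, proportional to $\cos^2\vartheta\,\mathcal J_N(N)$, which we do not find. It cancels because $(1-\cos\tau)^2=2(1-\cos\tau)-\sin^2\tau$ and $(1-\cos\tau)e^{i\psi}$ is a total derivative.

## 5 Dispersive waves

Now let $n<1$, which is the kind of dispersion considered by KVP, and allow any $\vartheta$. Equation (4) gives

$$\gamma=\frac{\sqrt{\kappa^2+(1-n^2)(1+u\cdot Gu)}-n\kappa}{1-n^2}. \tag{33}$$

We follow the method used for the boundedness of forced oscillators (Dieckerhoff and Zehnder 1987, Levi 1991).

Put $z=(w,u_2)$. Let $\mathcal S^m$ be the class of smooth functions, periodic in $\psi$, which are $O(|z|^m)$ at infinity, with each $z$-derivative lowering the order by one and each $\psi$-derivative preserving it.

The radicand in Eq. (33) is a quadratic polynomial in $z$ with positive definite leading part. Hence the Hamiltonian $H=\gamma/\nu$ is a homogeneous function of degree one plus an element of $\mathcal S^0$. The homogeneous part is smooth for $z\ne0$, and it is positive because $n<1$.

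Suppose that $H=\bar H(z)+V(z,\psi)$, where $\bar H\in\mathcal S^1$, $V\in\mathcal S^m$ has zero mean in $\psi$, and $m\le1$. Choose $Z\in\mathcal S^m$ with $\partial_\psi Z=-V$. The generating function $w\tilde u_2+Z(w,\tilde u_2,\psi)$ defines a canonical change of variables near infinity. It displaces points by an element of $\mathcal S^{m-1}$, hence by a bounded amount.

The new Hamiltonian is $H+\partial_\psi Z$. By Taylor's formula, it differs from $\bar H$, evaluated in the new variables, by terms in $\mathcal S^{m-1}$ and in $\mathcal S^{2m-2}\subset\mathcal S^{m-1}$. We absorb their mean into $\bar H$ and repeat. After three steps,

$$H=\bar H(z)+V,\qquad V\in\mathcal S^{-2},\qquad \bar H-\rho\,h(\varphi)\in\mathcal S^0,\qquad h>0,$$

where the new variables are written as $z=\rho(\sin\varphi,\cos\varphi)$.

The action $P=\rho^2/2$ is conjugate to $\varphi$, and $\partial H/\partial P>0$ for large $P$. We can therefore solve for it:

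$$P=P_0(H,\varphi)+P_1(H,\psi,\varphi).$$

Here $P_0=H^2/(2h^2)+O(H)$, and each $H$-derivative lowers the order of the error by one. The remainder $P_1$ is $O(1/H)$ together with all its derivatives. With $\varphi$ as time,

$$\frac{d\psi}{d\varphi}=\frac{\partial P}{\partial H},\qquad \frac{dH}{d\varphi}=-\frac{\partial P}{\partial\psi}. \tag{34}$$

Replace $\psi$ by $\psi-\int_0^\varphi\partial_HP_0\,d\varphi$. The derivatives $\partial_H^iP_0$ are bounded for $i\ge2$, so the new right sides are $O(1/H)$, with all their derivatives in the two dependent variables. The map over one turn of $\varphi$ is consequently

$$(\psi,H)\mapsto(\psi+\Theta(H),H)+O(1/H),\qquad \Theta=\int_0^{2\pi}\partial_HP_0\,d\varphi, \tag{35}$$

and the error estimate holds for all derivatives. Moreover, $\Theta'\to\int_0^{2\pi}h^{-2}d\varphi>0$, and the higher derivatives of $\Theta$ are bounded.

In the variable $y=\Theta(H)-2\pi j$, on the strip $0\le y\le1$, this map tends to $(\psi,y)\mapsto(\psi+y,y)$ in every $C^l$ norm as the integer $j$ tends to infinity. It is exact symplectic, so every closed curve around the cylinder meets its image.

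Moser's twist theorem (Moser 1962) states that a map with this intersection property, sufficiently close to the twist map in a suitable $C^l$ norm, has an invariant curve around the cylinder. There is thus such a curve in every sufficiently high strip.

The annuli between these curves are invariant. Their widths are bounded below, while $H$ changes by only $O(1/H)$ during a turn, so no orbit can cross them. Since $\gamma\asymp H$ at high energy, we conclude as follows.

**Result 2.** *If $n<1$, the energy of every orbit is bounded for all time. This holds for every angle, including $\vartheta=0$, every frequency and every smooth periodic profile $g$.*

The bound is not uniform as $n\to1$. Solutions of Eq. (3) depend continuously on $n$ over any finite proper time. The initial data of Section 4 therefore reach arbitrarily high energies when $n$ is close enough to $1$.

## 6 Discussion and conclusions

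In the parametric mechanism of KVP, unlimited acceleration needs a wave directed along the field and a Doppler-shifted frequency inside a narrow zone. Result 1 removes both conditions for a wave travelling at the speed of light.

The reason is geometrical. The conserved quantity $I$ equals the momentum along the field, per unit mass, minus $\gamma\cos\vartheta$. As the energy grows, the pitch angle therefore approaches $\vartheta$, and the particle moves with the wave once in each gyration. There it receives a kick of order $\gamma^{2/3}$ or $\gamma^{1/3}$. A kick of this size shifts the next encounter by many wave periods, so that a favourable phase is always available.

The results also limit the parametric mechanism. Exponential growth in proper time is only a transient at any non-zero angle, and also for any $n<1$. The Hamiltonian of KVP (their Eq. 3) is linear in the momentum conjugate to the wave phase. A dispersive wave adds a quadratic term, which Eq. (4) retains. For the polarization studied by Vlahos et al (2004), no orbit can sustain an exponent above $3/5$. An arbitrarily small admixture of the other polarization raises this limit to $3/4$, provided $0<\vartheta<\pi/2$.

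Three limitations remain. First, full Hausdorff dimension does not imply positive probability. We have found the fastest growth, and have not determined that of a typical orbit. Second, we have not computed the energy at which the construction starts. Heuristically, Eq. (22) requires $N$ to be at least of order $\alpha^{-1/s}$, which points to strong waves rather than to the interstellar medium. Third, the fields are prescribed, so radiation losses, collective motions of the plasma and the damping of the wave are left out.
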